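\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Quadratic FBSDE systems with unbounded data]{Sharp growth thresholds for quadratic FBSDE systems with unbounded data and application to stochastic differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
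We construct global strong solutions of coupled quadratic FBSDE systems with unbounded terminal condition, and determine how fast the data may grow. Under the usual a-priori boundedness condition the threshold is logarithmic. For diagonally quadratic drivers it is $2\log|x|$, and a Lipschitz terminal condition may admit no solution. Two coercivity conditions raise the threshold to $|x|$ and to $|x|^2$, and both exponents are optimal. We deduce the existence of Markovian Nash equilibria in games with unbounded controls and unbounded payoffs.
\end{abstract}

\maketitle

\section{Introduction}

A system of quadratic backward stochastic differential equations (BSDEs) can fail to have a solution even for bounded data \cite{FdR}, so global results rest on structural conditions. In the Markovian case the basic result is due to Xing and \v{Z}itkovi\'c \cite{XZ}, who build on \cite{BF}. Jackson \cite[Theorem 2.5]{J21} extended it to coupled forward-backward systems (FBSDEs), and in \cite{J22} allowed the volatility to depend on the backward component. In both papers the terminal condition is bounded. Unbounded data have been treated for scalar BSDEs \cite{BH} and for several classes of decoupled systems \cite{XZ,FHT23,FHT26}, whose hypotheses exclude the general quadratic cross terms produced by a coupling. For coupled systems, the results we know with unbounded data need a short horizon, monotonicity or other special structure; see e.g.\ \cite{FI,KLT,JM}.

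We study the FBSDE
\begin{equation}\label{fbsde}
\begin{cases}
dX_t=b(t,X_t,Y_t,Z_t)\,dt+\sigma(t,X_t,Y_t)\,dB_t,\\
dY_t=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,dB_t,\quad Y_T=g(X_T),
\end{cases}
\end{equation}
where $b$ grows linearly and $f$ quadratically in $z$, together with the PDE system
\begin{equation}\label{pde}
\partial_tu^i+\tfrac12\tr\big(\sigma\sigma^T(t,x,u)D^2u^i\big)+Du^i\cdot b(t,x,u,Du\,\sigma)+f^i(t,x,u,Du\,\sigma)=0,\quad u(T,\cdot)=g.
\end{equation}
Our question is how fast $g$ may grow in the existence theorem of \cite{J21}. When $b=0$, subquadratic growth is allowed \cite{XZ}, and one might expect the same here. But now the size of $g(X_T)$ controls $Z$, which in turn drives $X$. This feedback changes the answer.

\subsection{Main results}
Our first contribution is Theorem \ref{thm}. It gives a global, square integrable, strong solution under the a-priori boundedness condition \eqref{AB} in each of three situations. Slightly simplified, they are the following.
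\begin{enumerate}
\item \emph{No further structure:} $g$ grows like a sufficiently small, explicit multiple of $\log|x|$. If $|f^i|\le C+\frac12|z^i|^2$, the condition is $\limsup_{|x|\to\infty}|g^i(x)|/\log|x|<2$ for each $i$.
\item \emph{The driver controls the drift,} $|b|^2\le C+\xi^Tf$ for some $\xi\in\R^n$: $g$ is Lipschitz up to an error $o(|x|)$.
\item \emph{The driver controls $z$,} $|z|^2\le C+\xi^Tf$: $g=o(|x|^2)$.
\end{enumerate}
In each case $f$ may grow in $x$ on the corresponding scale. Case (1) contains the existence assertion of \cite[Theorem 2.5]{J21}. The Bensoussan--Frehse condition assumed there is not needed, and $g$ need only be continuous.

Our second contribution is that these thresholds are sharp, even under the Bensoussan--Frehse condition and for $\sigma=I$. The constant $2$ in (1) cannot be increased, already for $n=1$ (Proposition \ref{p:log}). Without the coercivity in (2), there may be no solution for a smooth Lipschitz $g$. With it, there may be no solution for $g=O(|x|^p)$, however close $p>1$ is to $1$ (Proposition \ref{p:lin}). The sharpness of (3) is classical (Remark \ref{r:quad}). We do not decide the borderline cases in (1) and (2), or the optimal constant in (1) for a general family $\{a_m\}$ in \eqref{AB}. Our examples in (1) and (2) have $d\ge2$, and we do not address uniqueness.

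Finally, Theorem \ref{t:game} produces Markovian Nash equilibria for games of the type considered in \cite{J21}, with coercive control costs. The state payoffs may be Lipschitz, or subquadratic if the controls are non-degenerate. Games with unbounded coefficients and compact action sets were treated in \cite{HM}.

Unlike \cite{J21}, we do not remove the drift by a global change of measure; Proposition \ref{p:log} shows that this step can fail for unbounded data. We estimate $X$ and $Z$ together under the original measure. Several ingredients are borrowed. The exponentials $e^{a_m^TY}$ come from \cite{XZ}, their use to bound $Z$ from \cite{JZ}, and the exponential moments of $\int|Z|^2$ for strictly quadratic drivers from \cite{FHT20}. Our local continuity estimate combines Krylov--Safonov and BMO estimates as in \cite{D03,J22}, and sums subsolutions as in the Evans--Krylov theorem \cite[\S17.4]{GT}; compare \cite{Ca}. The approximation scheme follows \cite{J21}.

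\subsection{Preliminaries and notations}
Fix $n$, $d$, $T$ and a $d$-dimensional Brownian motion $B$ with its augmented filtration. The process $Z$ takes values in $(\R^d)^n$. We write $a^Tz=\sum_ia^iz^i\in\R^d$ for $a\in\R^n$, and $Du\,\sigma=(\sigma^TDu^i)_i$. For a process $U$, $U^*$ is the supremum of $|U|$ over the interval under consideration. We write $\E_\tau$ for conditional expectation, and set $\|Z\|_\bmo^2=\sup_\tau\|\E_\tau\int_\tau^T|Z|^2ds\|_\infty$. The letters $c,C>0$ denote constants which may change from line to line.

\begin{definition}
A pair $(u,v)$ of measurable functions on $[0,T]\times\R^d$, with $u$ continuous, is a \textbf{decoupling field} if for every $(t,x)$ the equation
\begin{equation}\label{sde}
dX_s=b\big(s,X_s,u(s,X_s),v(s,X_s)\big)ds+\sigma\big(s,X_s,u(s,X_s)\big)dB_s,\quad X_t=x,
\end{equation}
has a unique strong solution on $[t,T]$, and $(X,Y,Z)=(X,u(\cdot,X),v(\cdot,X))$ solves \eqref{fbsde} on $[t,T]$. It is \textbf{regular} if moreover $u\in W^{1,2}_{p,\mathrm{loc}}([0,T)\times\R^d)$ for all $p<\infty$, $u$ solves \eqref{pde} a.e., and $v=Du\,\sigma$ for $t<T$.
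\end{definition}

This is the definition of \cite{J21} without the boundedness of $u$. Besides the It\^o--Krylov formula for functions in $W^{1,2}_{p,\mathrm{loc}}$ \cite{Kr80}, we use the following known results.

\begin{itemize}
\item[(T1)] \cite[Theorem 3.1]{Ka} If $\|\vartheta\|_\bmo\le K$, then $\mathcal E(\int\vartheta\,dB)$ is a martingale bounded by $C$ in $L^q$, where $q>1$ and $C$ depend only on $K$.
\item[(T2)] (Garsia's lemma, \cite[Chapter VI]{DM}) If $A$ is continuous, adapted and increasing from $0$, $U\ge0$, and $\E_\tau[A_T-A_\tau]\le\E_\tau U$ for all stopping times $\tau$, then $\E A_T^j\le j^j\,\E U^j$ for $j\ge1$.
\item[(T3)] \cite{KS} Let $dX=\sigma_s\,dB$ with $\sigma$ progressive, bounded and uniformly elliptic, started from a point of $[t,t+r^2/16]\times\bar B_{r/4}(x)$. If a closed set fills a fraction $\eta$ of $[t+r^2/2,t+r^2]\times\bar B_{r/2}(x)$, then $(s,X_s)$ hits it before $X$ leaves $B_r(x)$ with probability at least $p_0>0$. Also, $X$ stays in $B_{r/2}(x)$ for time $r^2$ with probability at least $p_0$. Here $p_0$ depends only on $\eta$, $d$ and the ellipticity constants.
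\item[(T4)] \cite{Kr08} The interior $W^{1,2}_p$ estimates hold for $\partial_t+\tr(aD^2)$ when $a$ is bounded and uniformly elliptic and has a modulus of continuity in $x$, uniformly in $t$.
\item[(T5)] \cite{Ve} An SDE with bounded measurable drift and a bounded, uniformly elliptic volatility which is Lipschitz in $x$ has a pathwise unique strong solution.
\item[(T6)] \cite{MPY,D02} If the data are smooth and bounded with bounded derivatives, and $\sigma$ is uniformly elliptic, then \eqref{pde} has a bounded classical solution with bounded gradient.
\end{itemize}

\subsection{Assumptions}
The data $b,\sigma,f,g$ are always continuous, and inequalities are required for all values of the variables. We begin with three standing conditions.
\begin{equation}\label{H0}\tag{$H_0$}
\begin{cases}
C_0^{-1}|w|^2\le|\sigma(t,x,y)w|^2\le C_0|w|^2,\quad\sigma\text{ is $C_0$-Lipschitz in }(x,y),\\
|b(t,x,y,z)|\le C_0(1+|x|+|z|).
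\end{cases}
\end{equation}
\begin{equation}\label{Q}\tag{$H_Q$}
\text{For each $R$ there is $C_R$ such that }|f(t,x,y,z)|\le C_R(1+|z|^2)\text{ when }|x|+|y|\le R.
\end{equation}
\begin{equation}\label{AB}\tag{$H_{AB}$}
\begin{cases}
\text{There are $a_1,\dots,a_M$ positively spanning $\R^n$ and a nondecreasing $\rho\ge0$ with}\\
\quad a_m^Tf(t,x,y,z)\le\rho(|x|)+\frac12|a_m^Tz|^2\quad\text{for each }m.
\end{cases}
\end{equation}
In \cite{J21}, $\rho$ is constant. Positive spanning gives $|y|\le C\max_ma_m^Ty$, and weights $\lambda_m>0$ with $\sum\lambda_m=1$ and $\sum\lambda_ma_m=0$. We fix $\kappa\ge0$ such that
\begin{equation}\label{kappa}
\big\{a_m:\ a_m^Ty\ge-\kappa\max_la_l^Ty\big\}\ \text{ spans $\R^n$ linearly, for every }y\in\R^n.
\end{equation}
Any large $\kappa$ will do, and $\kappa=0$ will do for a symmetric family such as $\{\pm e_i\}$. The three growth conditions are as follows.
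\begin{equation}\label{Hlog}\tag{$H_{\log}$}
\rho(r)=o(\log r)\quad\text{and}\quad\limsup_{|x|\to\infty}\frac{\max_ma_m^Tg(x)}{\log|x|}<\frac2{1+\kappa}.
\end{equation}
\begin{equation}\label{Hlin}\tag{$H_{\rm lin}$}
\begin{cases}
\text{There are Lipschitz maps $f_0,g_0:\R^d\to\R^n$, a vector $\xi\in\R^n$}\\
\text{and a nondecreasing $\rho_0(r)=o(r)$ such that}\\
\quad1)\ |g(x)-g_0(x)|\le\rho_0(|x|),\\
\quad2)\ a_m^T(f-f_0(x))\le\rho_0(|x|)+\frac12|a_m^Tz|^2\text{ for each }m,\\
\quad3)\ |b|^2\le\rho_0(|x|)+\xi^T(f-f_0(x)).
\end{cases}
\end{equation}
\begin{equation}\label{Hquad}\tag{$H_{\rm quad}$}
\rho(r)=o(r^2),\quad|g(x)|\le\rho(|x|),\quad\text{and}\quad|z|^2\le\rho(|x|)+\xi^Tf\ \text{ for some }\xi\in\R^n.
\end{equation}
Under \eqref{Hlin} we put $u_0(t,x)=g_0(x)+(T-t)f_0(x)$.

\section{A-priori estimates and existence}

\begin{lemma}\label{l:basic}
Let $dY=-\phi\,ds+Z\,dB$ between stopping times $\tau\le\tau'\le T$. Suppose that $Y$ is bounded and that $a_m^T\phi\le\varrho+\frac12|a_m^TZ|^2$ for all $m$, where $\varrho\ge0$ is a bounded progressive process. Then $\exp(a_m^TY+\int\varrho\,ds)$ is a submartingale, and
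\begin{equation}\label{Ybound}
|Y_\tau|\le C\log\E_\tau e^{C\Xi},\qquad\Xi:=|Y_{\tau'}|+\int_\tau^{\tau'}\varrho\,ds.
\end{equation}
Moreover, for $p>1$ and $q=p(1+\kappa)$,
\begin{equation}\label{energy}
e^{q\max_ma_m^TY_\tau}+\E_\tau\int_\tau^{\tau'}|Z|^2ds\le C_p\,\E_\tau\exp\Big(q\max_ma_m^TY_{\tau'}+q\int_\tau^{\tau'}\varrho\,ds\Big).
\end{equation}
The constants depend only on $\{a_m\}$, $\kappa$ and $p$.
\end{lemma}

\begin{proof}
For $p\ge1$, It\^o's formula shows that the drift of $e^{pa_m^TY}$ is at least
\[
pe^{pa_m^TY}\big(\tfrac{p-1}2|a_m^TZ|^2-\varrho\big).
\]
The case $p=1$ gives the submartingale property, and hence \eqref{Ybound}. For $p>1$ let $S=\sum_me^{pa_m^TY}$. By convexity, the drift of $S^{1+\kappa}$ is at least
\[
\frac{q(p-1)}2\sum_mS^\kappa e^{pa_m^TY}|a_m^TZ|^2-q\varrho S^{1+\kappa}.
\]
By \eqref{kappa}, the vectors $a_m$ with $S^\kappa e^{pa_m^TY}\ge1$ span $\R^n$, so the first term is at least $c|Z|^2$. Thus $e^{q\int\varrho}S^{1+\kappa}-c\int|Z|^2$ is a local submartingale. Since $S^{1+\kappa}$ is comparable to $e^{q\max_ma_m^TY}$, \eqref{energy} follows.
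\end{proof}

Let $\pi_k$ be the projection of $\R^d$ onto $\bar B_k(0)$. The \emph{truncated data} are obtained by replacing $x$ with $\pi_kx$ in $b,f,g,f_0,g_0$, and $\rho,\rho_0$ with $\rho(\cdot\wedge k),\rho_0(\cdot\wedge k)$. This preserves all our hypotheses, and makes $g,f_0,g_0,\rho,\rho_0$ bounded.

In the next three lemmas \eqref{H0} and \eqref{AB} hold, and $(u,v)$ is a decoupling field for the truncated data with $u$ bounded. We omit $k$ from the notation; \emph{no constant depends on $k$ or on $\|u\|_\infty$}. We start $X$ from $(t,x)$ and write $I=\int_t^T|Z|^2ds$ and $N=\int_t^\cdot\sigma\,dB$. Gronwall's lemma and the boundedness of $\sigma$ give
\begin{equation}\label{gron}
(X^*)^2\le C\big(1+|x|^2+I+(N^*)^2\big),\qquad\E e^{c(N^*)^2}\le C.
\end{equation}

\begin{lemma}\label{l:log}
Under \eqref{Hlog}, $|u(t,x)|\le C\log(2+|x|)$ and $\E[(X^*)^2+I]\le C(1+|x|^2)$.
\end{lemma}

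\begin{proof}
Choose $\theta>0$ and $p>1$ such that $\max_ma_m^Tg\le C+\theta\log(1+|x|)$ and $p(1+\kappa)\theta<2$. Since $\rho(r)=o(\log r)$, \eqref{energy} gives some $\gamma<2$ with
\[
e^{q\max_ma_m^Tu(t,x)}+\E I\le C\,\E(1+X^*)^\gamma.
\]
By \eqref{energy} and the boundedness of the truncated data, $\E I$ is finite, and hence so is $\E(X^*)^2$. Now \eqref{gron} and Young's inequality give $\E(X^*)^2\le C(1+|x|^2)$. Both claims follow.
\end{proof}

\begin{lemma}\label{l:lin}
Under \eqref{Hlin}, for each $\eps>0$ there is $K_\eps$ with $|u-u_0|(t,x)\le K_\eps+\eps|x|$. If the original $\rho_0$ is bounded, we may take $\eps=0$. Moreover $\E[(X^*)^2+I]\le Ce^{C|x|}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a short interval.} Suppose that $K\ge1$, $\eps\in[0,1]$ and $t'\le T$ satisfy
\begin{equation}\label{ind}
\rho_0(|x'|)+|u-u_0|(t',x')\le K+\eps|x'|\quad\text{for all }x'.
\end{equation}
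The constants in this step do not depend on $K$, $\eps$ or $t'$. We work on $[t,t']$, and set
\[
h=t'-t,\qquad\bar Y_s=Y_s-u_0(s,x),\qquad D=(X-x)^*,\qquad A=\int_t^{t'}|b|^2ds.
\]
The driver of $\bar Y$ is $\phi=f-f_0(x)$. With $\varrho=\rho_0(|X|)+C|f_0(X)-f_0(x)|$, Lemma \ref{l:basic} applies to $\bar Y$, and $|b|^2\le\varrho+\xi^T\phi$. Since $f_0$ and $g_0$ are Lipschitz,
\[
\Xi=|\bar Y_{t'}|+\int_t^{t'}\varrho\,ds\le C(K+\eps|x|+D).
\]
Let $U=2|\xi|\bar Y^*+\Xi$, a bounded random variable. The equation for $\xi^T\bar Y$ gives $\E_\tau\int_\tau^{t'}|b|^2ds\le\E_\tau U$ for all stopping times $\tau\in[t,t']$. By (T2) and the inequality $(2j)!\ge j^jj!$, for every $\mu>0$,
\begin{equation}\label{cosh}
\E e^{\mu\sqrt A}\le2\sum_{j\ge0}\frac{\mu^{2j}\,\E A^j}{(2j)!}\le2\,\E e^{\mu^2U}.
\end{equation}
Next, \eqref{Ybound} gives $U\le C\log\sup_s\E_se^{C\Xi}$. By Doob's inequality there are $c_0,\lambda_0>0$ with
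\begin{equation}\label{doob}
\E e^{c_0U}\le4\,\E e^{C\Xi}\le e^{C(K+\eps|x|)}\,\E e^{\lambda_0D}.
\end{equation}
Let $\lambda\ge\lambda_0$ and $4\lambda^2h\le c_0$. Since $D\le\sqrt{hA}+N^*$, the Cauchy--Schwarz inequality, \eqref{cosh} and \eqref{doob} yield
\[
(\E e^{\lambda D})^2\le C_\lambda\,\E e^{c_0U}\le C_\lambda e^{C(K+\eps|x|)}\,\E e^{\lambda D}.
\]
The middle term is finite, so
\begin{equation}\label{Dexp}
\E e^{\lambda D}\le C_\lambda e^{C(K+\eps|x|)},
\end{equation}
where $C$ does not depend on $\lambda$. Taking $\lambda=\lambda_0$ and using \eqref{Ybound} and \eqref{doob}, we obtain $|u-u_0|(t,x)\le C(K+\eps|x|)$ whenever $h\le h_0:=c_0/(4\lambda_0^2)$.

\emph{Step 2: iteration.} Moving back in time by $h_0$ thus multiplies $K$ and $\eps$ in \eqref{ind} by a fixed constant. At $t'=T$, \eqref{ind} holds with $\eps$ arbitrarily small, and with $\eps=0$ if $\rho_0$ is bounded. The number of steps is fixed, so the claims on $u$ follow.

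Given $\lambda\ge\lambda_0$, divide $[t,T]$ into $J$ intervals $[t_j,t_{j+1}]$ of length at most $c_0/(4(\lambda+1)^2)$. Use \eqref{Dexp} with $\lambda+1$ in place of $\lambda$ and with $C\eps\le1/J$. Writing $X^*_j=\sup_{[t,t_j]}|X|$, the Markov property gives
\[
\E_{t_j}e^{\mu X^*_{j+1}}\le Ce^{(\mu+1/J)X^*_j}\quad\text{for }0\le\mu\le\lambda+1.
\]
Hence $\E e^{\lambda X^*}\le C_\lambda e^{(\lambda+1)|x|}$. Finally, $g$ and $\rho_0+|f_0|$ grow at most linearly, so \eqref{energy} applied to $Y$ gives $\E I\le C\,\E e^{CX^*}$.
\end{proof}

\begin{lemma}\label{l:quad}
Under \eqref{Hquad}, for each $\eps>0$ there is $K_\eps$ with $|u(t,x)|\le K_\eps+\eps|x|^2$. Moreover $\E[e^{c(X^*)^2}+e^{cI}]\le Ce^{C|x|^2}$.
\end{lemma}

\begin{proof}
Let $\Xi=|g(X_T)|+\int_t^T\rho(|X|)ds$ and $\Lambda=\log\E e^{C_1\Xi}<\infty$, where $C_1$ is a large constant. By \eqref{Ybound}, $|u(t,x)|\le C\Lambda$. Choose $\delta>0$ with $\delta|\xi|^2\le1$. By It\^o's formula,
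\[
\exp\Big(\delta\xi^TY+\delta\int_t^\cdot\big(\tfrac12|Z|^2-\rho(|X|)\big)ds\Big)
\]
is a positive local supermartingale. Hence $\E e^{\delta I/2-C\Xi}\le e^{C|u(t,x)|}$, and Cauchy--Schwarz gives $\log\E e^{\delta I/4}\le C\Lambda$. By \eqref{gron}, for a small fixed $c$,
\[
\log\E e^{c(X^*)^2}\le C(1+|x|^2+\Lambda).
\]
For each $\eps\in(0,c)$ we have $C_1\Xi\le K_\eps+\eps(X^*)^2$. Jensen's inequality then gives $\Lambda\le K_\eps+C\eps(1+|x|^2+\Lambda)$. For small $\eps$ the last term can be absorbed, and all claims follow.
\end{proof}

We turn to regularity. Since $u$ is only locally bounded, the estimates have to be local.

\begin{proposition}\label{p:reg}
Assume \eqref{H0} and let $(u,v)$ be a regular decoupling field. Suppose that on $[0,T)\times B_3(x_0)$, with $b$ and $f$ evaluated at $(t,x,u,v)$,
\[
|u|\le K,\quad|b|\le K(1+|v|),\quad|f|\le K(1+|v|^2),\quad a_m^Tf\le K+\tfrac12|a_m^Tv|^2\ \text{ for all }m.
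\]
Then $u$ has a modulus of continuity on $[0,T]\times B_2(x_0)$, and $|Du|\le C(T-t)^{-1/2}$ on $[0,T)\times B_1(x_0)$. The modulus and $C$ depend only on $n,d,T,K,C_0,\{a_m\}$ and a modulus of continuity of $g$ on $B_3(x_0)$. If the latter is of H\"older type, so is the former.
\end{proposition}

\begin{proof}
\emph{Step 1: continuity.} For $x\in B_2(x_0)$ and $r\le1$, let $Q_r=Q_r(t,x)=[t,(t+r^2)\wedge T]\times\bar B_r(x)$. Put
\[
w_m=a_m^Tu,\qquad S_m(r)=\max_{Q_r}w_m,\qquad\omega(r)=\sum_m\lambda_mS_m(r).
\]
On $Q_r$ we have $\sum_m\lambda_m(S_m(r)-w_m)=\omega(r)$, with nonnegative terms. So $\omega(r)$ is comparable to $\osc_{Q_r}u$, and at each point of $Q_r$ some index $m$ satisfies $w_m\le S_m(r)-\omega(r)$.

If $t+r^2<T$, choose $m$ such that this inequality holds on a closed set $\Gamma$ filling a fraction $1/M$ of $[t+r^2/2,t+r^2]\times\bar B_{r/2}(x)$. Otherwise choose $m$ such that it holds at $(T,x)$, and let $\Gamma=\{T\}\times\bar B_{r/2}(x)$. In both cases
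\[
w_m\le S_m(r)-\delta\ \text{ on }\Gamma,\qquad\delta:=\big(\omega(r)-C\osc_{B_r(x)}g\big)^+.
\]
Start $X$ from $(s,y)\in Q_{r/4}$. Let $\tau$ be the first time that $(\cdot,X)$ hits $\Gamma$, $X$ leaves $B_r(x)$, or time reaches $(t+r^2)\wedge T$. Let $F=\{(\tau,X_\tau)\in\Gamma\}$. By \eqref{energy}, $\vartheta=\sigma^{-1}b\,1_{[s,\tau]}$ has bounded $\bmo$ norm. Under $\bP^0=\mathcal E(-\int\vartheta\,dB)\,\bP$ the process $X$ has no drift before $\tau$, so $\bP^0(F)\ge p_0$ by (T3). By (T1) and H\"older's inequality, $\bP(F)\ge c$. The submartingale property in Lemma \ref{l:basic} gives
\[
e^{w_m(s,y)}\le e^{Kr^2+S_m(r)}\big(1-c(1-e^{-\delta})\big).
\]
As $\delta\le C$, this implies $S_m(r/4)\le S_m(r)+Kr^2-c\delta$. For the other indices $S_l(r/4)\le S_l(r)$. Therefore
\[
\omega(r/4)\le(1-c)\,\omega(r)+C\big(r^2+\osc_{B_r(x)}g\big),
\]
and iteration gives the modulus.

\emph{Step 2: the gradient.} Fix $x\in B_1(x_0)$, $t<T$ and $R=\frac12\min(1,\sqrt{T-t})$. Let
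\[
H=\max_{0\le s\le R}(R-s)\max_{Q_s(t,x)}|Du|,
\]
attained at some $s$ and $(t_1,x_1)\in Q_s(t,x)$. It suffices to bound $H$, so assume $H\ge2$. Put $r=1/|Du(t_1,x_1)|=(R-s)/H$. Then $Q_r(t_1,x_1)\subset Q_{s+r}(t,x)$, where $|Du|\le2/r$. The function $\tilde u(s',y)=u(t_1+r^2s',x_1+ry)$ thus satisfies
\[
|D\tilde u(0,0)|=1,\qquad|\partial_{s'}\tilde u+\tr(\tilde aD^2\tilde u)|\le C\ \text{ on }[0,1]\times B_1(0),
\]
where $\tilde a$ is the rescaling of $\frac12\sigma\sigma^T(\cdot,\cdot,u)$. By Step 1, (T4) applies. With the Sobolev embedding, it bounds $D\tilde u(0,\cdot)$ in $C^{1/2}(B_{1/2}(0))$. Since $|D\tilde u(0,0)|=1$, Taylor's formula gives $\osc_{B_{r/2}(x_1)}u(t_1,\cdot)\ge c$. Step 1 then forces $r\ge c$, so $H\le C$.
\end{proof}

\begin{proposition}\label{p:comp}
Let $(b^k,\sigma^k,f^k,g^k)$ satisfy \eqref{H0}, \eqref{Q} and \eqref{AB} uniformly in $k$, and converge locally uniformly to $(b,\sigma,f,g)$. Suppose they have regular decoupling fields $(u^k,v^k)$ such that the $u^k$ are locally bounded uniformly in $k$, and $\sup_k\E((X^k)^*)^2<\infty$ for each starting point. Then the limiting data have a regular decoupling field $(u,v)$. Along a subsequence, $u^k\to u$ locally uniformly, $v^k\to v$ locally uniformly on $[0,T)\times\R^d$, and $X^k\to X$ in law for each starting point.
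\end{proposition}

\begin{proof}
By Proposition \ref{p:reg} and (T4), the $u^k$ are locally equicontinuous on $[0,T]\times\R^d$ and bounded in $W^{1,2}_{p,\rm loc}([0,T)\times\R^d)$ for all $p$. Along a subsequence, $u^k$ and $v^k$ converge as stated to $u$ and $v=Du\,\sigma$, and $u$ solves \eqref{pde}.

On each ball, the drifts of the $X^k$ and the drift in \eqref{sde} are bounded by $C(T-s)^{-1/2}$. Together with the moment bound, this makes the laws of the $X^k$ tight on $C([t,T];\R^d)$. The coefficients converge locally uniformly on $[t,T)\times\R^d$ to continuous limits, so every limit point is a weak solution of \eqref{sde} on $[t,T]$. On compact subsets of $[t,T)\times\R^d$, the drift in \eqref{sde} is bounded and the volatility is Lipschitz in $x$. By (T5) and localization, pathwise uniqueness holds. By the Yamada--Watanabe theorem, \eqref{sde} has a unique strong solution $X$, and $X^k\to X$ in law.

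The It\^o--Krylov formula gives the backward equation on $[t,T']$ for $T'<T$. Applying \eqref{energy} up to the exit time of $X$ from a ball, and letting $T'\uparrow T$, we find $\int_t^T|Z|^2ds<\infty$ a.s. By \eqref{Q} and the continuity of $u$, the equation holds on $[t,T]$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm}
Suppose that \eqref{H0}, \eqref{Q} and \eqref{AB} hold, together with one of \eqref{Hlog}, \eqref{Hlin}, \eqref{Hquad}. Then \eqref{fbsde} has a regular decoupling field $(u,v)$. For every starting point,
\[
\E\Big[(X^*)^2+(Y^*)^2+\int_t^T|Z|^2ds\Big]<\infty,
\]
and $|v(t,x)|\le C_R(T-t)^{-1/2}$ for $|x|\le R$. As $|x|\to\infty$, uniformly in $t$, we have in the three cases respectively
\[
u=O(\log|x|),\qquad u-u_0=o(|x|),\qquad u=o(|x|^2).
\]
In the second case, $u-u_0$ is bounded if $\rho_0$ is. If $g$ and $\rho$ are bounded, then $u$ is bounded and $Z\in\bmo$.
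\end{theorem}

\begin{proof}
Suppose first that $g$ and $\rho$ are bounded. Let $0\le\chi_k\le1$ be smooth cutoffs equal to $1$ on the ball of radius $k$ in the non-time variables. Choose smooth, compactly supported $b^k,f^k,g^k$ within uniform distance $1/k$ of $\chi_kb,\chi_kf,\chi_kg$. Let $\sigma^k$ be a sufficiently fine mollification of $\sigma$, after projecting $(x,y)$ onto the ball of radius $k$. The right-hand side of \eqref{AB} is nonnegative, so these data satisfy \eqref{H0}, \eqref{Q} and \eqref{AB} uniformly for large $k$, with slightly larger constants. By (T6) they have bounded regular decoupling fields. Lemma \ref{l:basic} and \eqref{gron} bound $\|u^k\|_\infty$ and $\E((X^k)^*)^2$ uniformly in $k$. Proposition \ref{p:comp} gives a regular decoupling field with $u$ bounded, and $Z\in\bmo$ by \eqref{energy}.

In general, the first part gives a bounded regular decoupling field for each set of truncated data. Lemma \ref{l:log}, \ref{l:lin} or \ref{l:quad} verifies the hypotheses of Proposition \ref{p:comp}, which gives $(u,v)$. The pointwise bounds pass to the limit, and so do the moment bounds on $X^*$ and $I$, by Fatou's lemma. The bound on $Y^*$ follows from these and the growth of $u$.
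\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 2.5]{J21}, the constants in Proposition \ref{p:reg} do not depend on $x_0$. Then $u$ is globally H\"older and $|v|\le C(T-t)^{-1/2}$, which removes the loss of $\eps$ in the exponent there.
\end{remark}

\section{Sharpness of the growth conditions}

In this section $\sigma=I$. All our examples satisfy $|f^i|\le C(1+|z^i|^2)$ and $|b|\le C|z|$. They therefore meet every hypothesis of \cite[Theorem 2.5]{J21} except the one on $g$.

\subsection{The logarithmic threshold}
In the first example the PDE has a smooth solution, but the forward process explodes. It is trapped near a line on which $|Du|$ is large, and is driven along that line to infinity.

\begin{proposition}\label{p:log}
Let $n=1$, $d=2$ and $\theta>2$. There are smooth $b,f,g$ with
\[
|b|\le C|z|,\qquad|f|\le C+\tfrac12|z|^2,\qquad\limsup_{|x|\to\infty}\frac{|g(x)|}{\log|x|}=\theta,
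\]
such that for no $T>0$ does \eqref{fbsde} have a decoupling field with $|u|\le C(1+|x|^2)$.
\end{proposition}

\begin{proof}
Write $\theta=k/\gamma$ with $1<k<2$ and $0<\gamma<\frac12$. Set
\[
A=(1+x_1^2)^{k/2},\qquad h=A\sin x_2,\qquad V=\tfrac12(1-A''/A).
\]
Then $V$ is bounded and $\frac12\Delta h+Vh=0$. Our data are
\[
g=\gamma^{-1}\operatorname{arsinh}h,\qquad f=\big(\tfrac12|z|^2+\gamma^{-1}V(x)\big)\tanh(\gamma y),\qquad b=-\tfrac{1-\gamma}2\tanh(\gamma y)\,z+(z_2,-z_1).
\]
They satisfy the stated bounds. Suppose that $(u,v)$ is a decoupling field with $|u|\le C(1+|x|^2)$.

\emph{Step 1: $u=g$.} Let $H=\sinh(\gamma u)$. It\^o's formula gives
\[
dH(s,X_s)=-V(X_s)H(s,X_s)\,ds+\gamma\cosh(\gamma Y_s)\,Z_s\cdot dX_s.
\]
Up to the exit time $\tau_R$ from a ball, $Y$ is bounded, so $Z\in\bmo$ by \eqref{energy}. By (T1), $X$ is a Brownian motion up to $\tau_R$ under an equivalent measure. So, for a Brownian motion $W$ started from $(t,x)$ and $t'\in[t,T]$,
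\[
H(t,x)=\E\Big[H(t'\wedge\tau_R,W_{t'\wedge\tau_R})\exp\int_t^{t'\wedge\tau_R}V(W_s)\,ds\Big].
\]
Since $|H|\le e^{C(1+|x|^2)}$, we may let $R\to\infty$ when $t'-t$ is below a fixed constant. The same identity holds for $h$, and $H(T,\cdot)=h$. Backward induction gives $H=h$. Hence $Y=g(X)$ and $Z=Dg(X)$.

\emph{Step 2: explosion.} Put $\mu=(1-\gamma)/\gamma>1$ and $\eta=(1+h^2)^{-1/2}\in(0,1]$. By Step 1, $X$ has drift
\[
\beta=-\tfrac\mu2\eta^2h\,Dh+\gamma^{-1}\eta\,(\partial_2h,-\partial_1h).
\]
Let $\mathcal L=\frac12\Delta+\beta\cdot D$. Fix $\delta\in(0,1)$ with $\mu\cos\delta>1$, and let $\mathcal O=\{x_1>R,\ |x_2|<\delta\}$. On $\mathcal O$ we have
\[
|\partial_1h|\le k|h|/R,\qquad\partial_2h=A\cos x_2\ge x_1^k\cos\delta,\qquad x_2h\,\partial_2h\ge h^2\cos\delta.
\]
Using $\eta^2h^2=1-\eta^2\ge1-\eta$ and $\eta|h|\le1$, we obtain on $\mathcal O$
\[
\mathcal L(x_2^2)\le1-\mu\cos\delta+\mu\eta+C/R,\qquad\mathcal L(x_1^{1-k})\le-(k-1)\gamma^{-1}\eta\cos\delta+C/R.
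\]
Let $\Phi=x_2^2+Kx_1^{1-k}$ with $K=\mu\gamma/((k-1)\cos\delta)$, and fix $R$ large. Then for some $c>0$ we have $\mathcal L\Phi\le-c$ in $\mathcal O$ and $\Phi\ge c$ on $\partial\mathcal O$. Start $X$ at time $0$ from $(x_1,0)\in\mathcal O$, and let $\tau$ be its exit time from $\mathcal O$. Since $X$ is continuous on $[0,T]$, the process $\Phi(X_{s\wedge\tau})+c(s\wedge\tau)$ is a nonnegative local supermartingale there. Hence
\[
Kx_1^{1-k}\ge\E\big[\Phi(X_{T\wedge\tau})+c(T\wedge\tau)\big]\ge c\min(1,T),
\]
which is false for large $x_1$.
\end{proof}

\subsection{The linear threshold}
In the second example the decoupling field itself blows up. Each component has a thin transition layer at the extrema of the other. The large gradient in the layer produces a drift which raises the other component.

\begin{proposition}\label{p:lin}
Let $n=2$, $d=3$ and $1\le p<2$. There are $T>0$ and smooth $b,f,g$ with $|b|\le C|z|$ and $0\le f^i\le C|z^i|^2$, such that \eqref{fbsde} has no solution on $[0,T]$ with $Y$ of class (D), whatever the starting point. Moreover:
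\begin{enumerate}
\item if $p=1$, then $g$ is Lipschitz;
\item if $p>1$, then $|g|\le C(1+|x|^p)$ and $|b|^2\le C(f^1+f^2)$.
\end{enumerate}
\end{proposition}

Thus \eqref{Hlin} holds except for 3) in the first case, and except for 1) in the second.

\begin{proof}
Write $x=(x_0,x_1,x_2)$ and $\{i,j\}=\{1,2\}$. Fix $\nu\in(\frac13,\frac12)$, with $1-2\nu<(p-1)/2$ if $p>1$. Set
\[
L=e^{1/t},\qquad\dot L=-\partial_tL=L\log^2L,\qquad\ell=L^{-\nu}.
\]
All inequalities below hold for $0<t\le T$ with $T$ small. In particular $L\le\dot L\le L^2\ell^2$, $\dot L\le L/\ell$, $L\ell\ge4$ and $\ell\le\frac14$.

\emph{Step 1: an exploding function.} Let $(s_1,c_1)=(\sin x_0,\cos x_0)$ and $(s_2,c_2)=(\cos x_0,-\sin x_0)$. Put $r_i=(\ell^2+s_i^2)^{1/2}$ and $q_i=1+\ell^2/r_i^3$, so that $|c_i|=|s_j|\le r_j$ and $|s_i|q_i\le2$. Define $u^i=w^i(t,x_0)+G(t,x_i)$, where
\[
w^i=L\Big(4+s_i+\frac{s_i}{r_i}\Big),\qquad G(t,\eta)=\eta(1+\eta^2)^{(p-1)/2}+L^{1/2}\arctan(L^{-1/4}\eta).
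\]
Then $u^i\to\infty$ locally uniformly as $t\downarrow0$. With primes denoting $\eta$-derivatives, direct computation gives
\begin{gather*}
G'\ge\tfrac12L^{(p-1)/4},\qquad|\partial_tG|+|G''|\le CL,\qquad|\partial_tw^i+4\dot L|\le\tfrac52\dot L,\\
\partial_0w^i=Lc_iq_i,\qquad\partial_0^2w^i=-Ls_iq_i-3Lc_i^2\ell^2s_i/r_i^5.
\end{gather*}
For the first bound, distinguish $|\eta|\ge L^{1/4}$ from $|\eta|\le L^{1/4}$. We take $g=u(T,\cdot)$, which has the required growth and is Lipschitz if $p=1$.

\emph{Step 2: an equation for $u$.} Let $\beta_0=-2(c_1/r_1+c_2/r_2)$ and $E_i=Lc_i^2q_i/r_i$. Then
\[
|\beta_0\partial_0w^i+2E_i|=2L\frac{|c_i|}{r_j}|c_j|q_i\le4L,\qquad\tfrac12|\partial_0^2w^i|\le L+\tfrac32E_i.
\]
Consequently $\Theta^i:=-\partial_tu^i-\frac12\Delta u^i-\beta_0\partial_0w^i$ satisfies
\begin{equation}\label{Theta}
\dot L+\tfrac12E_i\le\Theta^i\le7\dot L+4E_i.
\end{equation}
Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define
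\[
\varphi^i=\big(1-\chi(c_i/\ell)\big)\Theta^i,\qquad\beta_i=\chi(c_i/\ell)\,\Theta^i/G'(t,x_i),\qquad\beta=(\beta_0,\beta_1,\beta_2).
\]
By construction,
\begin{equation}\label{lineq}
\partial_tu^i+\tfrac12\Delta u^i+\beta\cdot Du^i+\varphi^i=0.
\end{equation}
We record three consequences of \eqref{Theta}.
\begin{itemize}
\item Where $\varphi^i\ne0$ we have $|c_i|\ge\ell$, so $|\partial_0w^i|\ge L\ell$. Hence $\dot L\le|\partial_0w^i|^2$ and $E_i=|\partial_0w^i|^2/(Lq_ir_i)\le|\partial_0w^i|^2$. This gives $0\le\varphi^i\le11|\partial_0w^i|^2$.
\item Where $\beta_i\neq0$ we have $|s_j|=|c_i|\le2\ell$. Hence $E_i\le CL$ and $|\beta_i|\le C\dot LL^{-(p-1)/4}$. There also $|c_j|>\frac12$ and $r_j\le3\ell$, so $|\partial_0w^j|\ge cL/\ell$ and $\varphi^j\ge\frac12E_j\ge cL^{1+2\nu}$. Thus $|\beta_i|\le C|\partial_0w^j|$. If $p>1$, the choice of $\nu$ gives $\beta_i^2\le C\varphi^j$.
\item Everywhere $\beta_0^2\le16\ell^{-2}\le16L$ and $|\partial_0w|\ge L$. Also $\varphi^1+\varphi^2\ge\dot L$, since at least one of the two cutoffs vanishes.
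\end{itemize}
In total, $|\beta|\le C|\partial_0w|$, and $|\beta|^2\le C(\varphi^1+\varphi^2)$ if $p>1$.

\emph{Step 3: the coefficients.} Let $z_0=(z^1_0,z^2_0)$ consist of the $x_0$-entries of $z$, and set
\[
\zeta(t,x,z)=\chi\big(|z_0-\partial_0w(t,x_0)|^2\big),\qquad b=\zeta\beta,\qquad f=\zeta\varphi\qquad(t>0).
\]
Since $\zeta=0$ for $|z|\le L-2$, extending $b$ and $f$ by zero to $t=0$ gives smooth functions. Where $\zeta\ne0$ we have $|\partial_0w|\le2|z|$. Where $\zeta\varphi^i\neq0$ we have $|\partial_0w^i|\le2|z^i|$. So all the stated bounds follow from Step 2.

\emph{Step 4: non-existence.} Let $(X,Y,Z)$ be a solution with $Y$ of class (D), and fix $t_0\in(0,T)$. On $[t_0,T]\times\R^3$ the functions $\beta$ and $\Psi=-(\partial_t+\frac12\Delta)u$ are bounded. Put $\tilde Y=Y-u(\cdot,X)$ and $\tilde Z=Z-Du(\cdot,X)$. By \eqref{lineq},
\[
d\tilde Y=(1-\zeta)\Psi\,dt+\tilde Z\,dB,\qquad\tilde Y_T=0,\qquad0\le1-\zeta\le\min(1,|\tilde Z|).
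\]
On each event $\{|X_{t_0}|\le k\}$ the process $\tilde Y$ is of class (D) on $[t_0,T]$, because $X$ has bounded drift there. Hence $\tilde Y_t=-\E_t\int_t^T(1-\zeta)\Psi\,ds$ is bounded on $[t_0,T]$. It\^o's formula for $|\tilde Y|^2$ and Gronwall's lemma give $\tilde Y=0$. So $Y_t=u(t,X_t)$ for all $t>0$. As $t\downarrow0$, the left side tends to $Y_0$ and the right side to infinity, a contradiction.
\end{proof}

\begin{remark}\label{r:quad}
In \eqref{Hquad}, $o(r^2)$ cannot be replaced by $O(r^2)$. Take $n=d=1$, $b=0$, $f=\frac12z^2$ and $g=\eps x^2$. For any solution, $e^Y$ is a positive local martingale, so $\E e^{\eps X_T^2}<\infty$. This fails for $T\ge1/(2\eps)$.
\end{remark}

\section{Application to stochastic differential games}

\subsection{Set-up}
Player $i=1,\dots,n$ chooses a Borel feedback $\alpha^i:[0,T)\times\R^d\to A^i\subset\R^{k_i}$ which is locally bounded. The state follows
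\[
dX_s=\sum_jb^j\big(s,X_s,\alpha^j(s,X_s)\big)ds+\sigma(s,X_s)\,dB_s,\qquad X_t=x,
\]
and player $i$ maximizes
\[
J^i_{t,x}(\vec\alpha)=\E\Big[g^i(X_T)+\int_t^T\Big(r^i(X_s)-L^i\big(s,X_s,\alpha^i(s,X_s)\big)\Big)ds\Big].
\]
A profile $\vec\alpha$ is \emph{admissible} if from every $(t,x)$ the state equation has a unique strong solution with $\E(X^*)^2<\infty$. An admissible profile is a \emph{Markovian Nash equilibrium} if no player $i$ can increase any $J^i_{t,x}$ by a unilateral deviation that keeps the profile admissible. We assume the following.
\begin{equation}\label{HG}\tag{$H_G$}
\begin{cases}
\text{The data are continuous, $\sigma$ is as in \eqref{H0}, and}\\
\quad1)\ |b^i(t,x,a)|\le C(1+|a|),\quad c|a|^2-C\le L^i(t,x,a)\le C(1+|a|^2),\\
\quad2)\ h^i(t,x,p):=\sup_{a\in A^i}\big(b^i(t,x,a)\cdot p-L^i(t,x,a)\big)\text{ is attained at }\hat a^i(t,x,p),\\
\quad3)\ \hat a^i\text{ is continuous and }|\hat a^i(t,x,p)|\le C(1+|p|).
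\end{cases}
\end{equation}

\subsection{Equilibria with unbounded payoffs}

\begin{theorem}\label{t:game}
Assume \eqref{HG} and one of the following:
\begin{enumerate}
\item[(a)] $g$ and $r$ are Lipschitz;
\item[(b)] $g$ and $r$ are $o(|x|^2)$, and $h^i(t,x,p)\ge c|p|^2-C$ for each $i$.
\end{enumerate}
Then the game has a Markovian Nash equilibrium of the form $\alpha^i=\hat a^i(\cdot,\cdot,Du^i)$. Every unilateral deviation to a bounded feedback keeps the profile admissible.
\end{theorem}

\begin{proof}
Write $\hat a^j$ for $\hat a^j(t,x,(\sigma^T)^{-1}z^j)$, and consider \eqref{fbsde} with
\[
b=\sum_jb^j(t,x,\hat a^j),\qquad f^i=r^i(x)-L^i(t,x,\hat a^i).
\]
Conditions \eqref{H0} and \eqref{Q} hold. Since $|f^i-r^i|\le C(1+|z^i|^2)$, the driver $f-r$ satisfies \eqref{AB} with constant $\rho$ and the family $\{\pm\lambda e_i\}$, for large $\lambda$. Moreover $-\sum_i(f^i-r^i)\ge c\sum_i|\hat a^i|^2-C$. In case (a) this gives \eqref{Hlin} with $f_0=r$, $g_0=g$ and constant $\rho_0$. In case (b), the bounds $c|p|^2-C\le h^i\le C(1+|\hat a^i|)|p|+C$ give $\sum_i|\hat a^i|^2\ge c|z|^2-C$, so \eqref{Hquad} holds. Theorem \ref{thm} provides $u$, and $\vec\alpha$ is admissible.

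\emph{Optimality.} Let player $i$ deviate admissibly to $\beta$. By \eqref{pde} and the It\^o--Krylov formula, the drift of $u^i(s,X_s)+\int_t^s(r^i-L^i(\beta))$ on $[t,T)$ is
\[
b^i(\beta)\cdot Du^i-L^i(\beta)-h^i(Du^i)\le0,
\]
with equality when $\beta=\alpha^i$. We have $|u|+|r|\le C(1+|x|^2)$ and $L^i\ge-C$. Localization, with dominated and monotone convergence, shows that the payoff of the deviation is at most $u^i(t,x)$, and that $J^i_{t,x}(\vec\alpha)=u^i(t,x)$.

\emph{Bounded deviations.} Let $\beta$ be bounded. By (T5), the state is uniquely defined up to its exit time $\tau$ from any compact subset of $[t,T)\times\R^d$. On each ball its drift is bounded by $C(T-s)^{-1/2}$. So it suffices to bound $\E\sup_{s\le\tau}|X_s|^2$ independently of the compact set.

In case (a), $u-u_0$ is bounded. Proposition \ref{p:reg} applies to $u-u_0(\cdot,x_0)$, with data $f-r(x_0)$ and $g-g(x_0)$, and with constants independent of $x_0$. So $|Du|\le C(T-s)^{-1/2}$ globally, which is enough.

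In case (b), the drift of $u^i(s,X_s)$ is at most $-c|Du^i|^2+C(1+|r|)$. For $j\ne i$, the drift of $u^j(s,X_s)$ is
\[
L^j(\alpha^j)-r^j+\big(b^i(\beta)-b^i(\alpha^i)\big)\cdot Du^j\ \ge\ c|Du^j|^2-C(1+|r|+|Du^i|^2).
\]
For large $K$, the drift of $\sum_{j\ne i}u^j-Ku^i$ is therefore at least $c|Du|^2-C(1+|r|)$. Since $u$ and $r$ are $o(|x|^2)$, for every $\eps>0$,
\[
\E\int_t^\tau|Du|^2ds\le K_\eps+\eps\,\E\sup_{s\le\tau}|X_s|^2.
\]
The state equation gives $\E\sup_{s\le\tau}|X_s|^2\le C(1+|x|^2+\E\int_t^\tau|Du|^2ds)$. Taking $\eps$ small completes the proof.
\end{proof}

Case (a) includes the standard game in which each player controls the drift of a private state at cost $\frac12|a|^2$, with or without closed convex constraints. No monotonicity of the payoffs is required. We do not know whether that game always has an equilibrium when the payoffs grow like $|x|^p$ with $1<p<2$.

\end{document}
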